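\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\let\eps=\varepsilon
\let\phi=\varphi
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gnp}{G_{n,p}}
\DeclareMathOperator{\mad}{mad}

\title[Arbitrary spanning subgraphs of randomly perturbed graphs]{Arbitrary spanning subgraphs of randomly perturbed graphs: clique factors are almost the hardest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an $n$-vertex graph with minimum degree at least $(1-s/\Delta)n$. For which $p$ does $G\cup\Gnp$ contain a given $n$-vertex graph $H$ of maximum degree $\Delta$? When $H$ is a clique factor and $\Delta$ is fixed, the answer is due to Han, Morris and Treglown, and, at the transition points, to Antoniuk, Kam\v{c}ev, Reiher and Tukara. We show that, up to a polylogarithmic factor, $p=(\Delta/n)^{2/(s+C)}$ suffices for \emph{every} $H$ as soon as $\Delta\ge s^3$. Here $C$ is an absolute constant and $\Delta$ may grow with $n$. Clique factors show that $p=\Omega((\Delta/n)^{2/s})$ is necessary. If $\eps n$ vertices of $H$ may be left out, we attain the exponent $2/s$ exactly.

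The main ingredient is a near packing theorem. Two $n$-vertex graphs with maximum degrees $\Delta_1$ and $\Delta_2$, neither of them too dense, can be placed on one vertex set so that their common edges form a graph of maximum average degree at most $\Delta_1\Delta_2/n+O(1)$. Its proof uses the recent solution of the Koml\'os conjecture in discrepancy theory.
\end{abstract}

\maketitle

\section{Introduction}

The study of randomly perturbed graphs goes back to Bohman, Frieze and Martin~\cite{bfm}. One starts from an $n$-vertex graph $G$ with $\delta(G)\ge\alpha n$, forms the union $G^p=G\cup\Gnp$ with a binomial random graph on the same vertices, and asks how large $p$ must be for $G^p$ to contain a prescribed spanning graph $H$ \emph{with high probability} (w.h.p.), whatever $G$ is. The dependence of this threshold on $\alpha$ is the rate at which random edges can be exchanged for minimum degree.

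This rate is best understood when $H$ is a $K_r$-factor, a spanning union of disjoint copies of $K_r$.

\begin{thm}[Balogh, Treglown and Wagner~\cite{btw}; Han, Morris and Treglown~\cite{hmt}]\label{t:hmt}
Let $2\le s\le r$ and $1-\frac sr<\alpha<1-\frac{s-1}r$. Then the threshold for a $K_r$-factor in $G^p$ has order $n^{-2/s}$.
\end{thm}

The transition points $\alpha=1-s/r$ were settled by B\"ottcher, Parczyk, Sgueglia and Skokan~\cite{bpss} for triangles, by Antoniuk, Kam\v{c}ev and Reiher~\cite{akr} for $\alpha\le\frac12$, and by Antoniuk, Kam\v{c}ev, Reiher and Tukara~\cite{akrt} in general.

What happens for other graphs $H$? B\"ottcher, Montgomery, Parczyk and Person~\cite{bmpp} proved that $p=\omega(n^{-2/(\Delta+1)})$ suffices for every $H$ of fixed maximum degree $\Delta\ge5$. This is optimal for small $\alpha$, but it does not improve as $\alpha$ grows. The results we know of that do improve with $\alpha$ concern graphs of small bandwidth, such as powers of Hamilton cycles~\cite{adrrs,bpss2}. Such graphs can be embedded piece by piece along a tiling of a reduced graph of $G$, which is impossible if, say, $H$ is an expander.

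Our main result says that for large $\alpha$ every graph behaves at least as well as the clique factor of the same maximum degree, up to shifting $s$ by an absolute constant. Throughout, a lower bound on $p$ that exceeds $1$ is to be read as $p=1$.

\begin{thm}\label{t:main}
There is an absolute constant $C$ with the following property. Let $s\ge1$ and $\Delta\ge s^3$ be integers, which may depend on $n$. Let $G$ and $H$ be $n$-vertex graphs with $\delta(G)\ge\left(1-\frac s\Delta\right)n$ and $\Delta(H)\le\Delta$. If
\[
p\ge\left(\frac\Delta n\right)^{2/(s+C)}(\log n)^C,
\]
then w.h.p.\ $G^p$ contains a copy of $H$. Without the assumption $\Delta\ge s^3$, the same holds with $s+s^{0.51}+C$ in place of $s+C$.
\end{thm}

The shift disappears if a small proportion of $H$ may be discarded.

\begin{thm}\label{t:almost}
For every integer $s\ge2$ and every $\eps>0$ there is $C$ such that the following holds whenever $\Delta=\Delta(n)\ge C$. Let $G$ and $H$ be $n$-vertex graphs with $\delta(G)\ge\left(1-\frac s\Delta\right)n$ and $\Delta(H)\le\Delta$, and let $p\ge C(\Delta/n)^{2/s}\log n$. Then w.h.p.\ $G^p$ contains a copy of $H-U$ for some set $U$ of at most $\eps n$ vertices.
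\end{thm}

The following example shows that Theorem~\ref{t:main} is optimal apart from the value of $C$, and Theorem~\ref{t:almost} apart from the logarithm. Fix $s\ge2$, let $s^3\le\Delta=o(n)$, and let $H$ be a $K_{\Delta+1}$-factor. Let $G$ be complete multipartite with classes of size $\lfloor sn/\Delta\rfloor$, one of them possibly smaller. There are at most $(1+o(1))\Delta/s+1$ classes. Call a vertex \emph{covered} if it lies in a copy of $K_s$ in $\Gnp$ inside its own class. A clique of $G^p$ has at most $s-1$ uncovered vertices in each class, so $n/(\Delta+1)$ cliques contain at most $(1-\frac1{2s})n$ uncovered vertices altogether. If $p=o((\Delta/n)^{2/s})$, then by Markov's inequality w.h.p.\ only $o(n)$ vertices are covered. In that case $G^p$ contains no graph $H-U$ with $|U|\le\frac n{4s}$.

One might hope that the clique factor is always exactly the hardest graph. This is false. Let $r\ge7$ be odd, and let $H$ consist of disjoint copies of the complement of a cubic graph on $r+3$ vertices, so that $\Delta(H)=r-1$. Take $\frac2r<\alpha<\frac3{r+3}$ and let $G$ have an independent set $A$ of size $\lfloor(1-\alpha)n\rfloor$. In any copy of $H$, linearly many components have $r+1$ vertices in $A$, and these vertices span at least $(r-1)^2/2$ edges. Hence $p=\Omega(n^{-2r/(r-1)^2})$ is necessary. This is polynomially larger than the threshold $n^{-2/(r-2)}$ of Theorem~\ref{t:hmt}.

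We leave two questions open. We do not know whether the shift in Theorem~\ref{t:main} can be removed when $\Delta$ is large in terms of $s$, or whether a constant shift suffices when $\Delta<s^3$.

\subsection*{A near packing problem}

Let $H$ and $W$ be $n$-vertex graphs, and let $\phi$ be an injection from a subset of $V(H)$ to $V(W)$. The \emph{overlap} of $\phi$ is the graph formed by those edges of $W$ that are images of edges of $H$. When $W$ is the complement of $G$, these are the edges that $\Gnp$ has to supply.

Bollob\'as and Eldridge~\cite{be} and Catlin~\cite{catlin} conjectured that some bijection has empty overlap if $(\Delta(H)+1)(\Delta(W)+1)\le n+1$. Sauer and Spencer~\cite{ss} obtained this conclusion for $\Delta(H)\Delta(W)<n/2$. Recently Kang, Kim and Zhang~\cite{kkz} proved the conjecture asymptotically, and Lin and Yang~\cite{ly} treated large graphs when one of the degrees is bounded. We need to go beyond the packing range, to $\Delta(H)\Delta(W)\le sn$. There Eaton~\cite{eaton}, extending the Sauer--Spencer theorem, found an overlap of maximum degree at most $2s$.

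The parameter that governs thresholds is the maximum average degree, $\mad(F)=\max 2e_F(T)/|T|$ over non-empty $T\subseteq V(F)$. A random bijection gives average degree at most about $s$, but it typically has much denser subgraphs. We show that all of them can be avoided at once.

\begin{thm}\label{t:overlap}
There is an absolute constant $C$ with the following property. Let $s\ge1$ be an integer, and let $H$ and $W$ be $n$-vertex graphs with $\Delta(H)\Delta(W)\le sn$ and $\Delta(H),\Delta(W)\le n/s^2$. Then some bijection $V(H)\to V(W)$ has an overlap $F$ with $\mad(F)\le s+C$.
\end{thm}

Only the constant could be improved. If $H$ is a $K_r$-factor and $W$ is a union of $r/s$ equal cliques, then every overlap contains $K_s$.

\subsection*{Proof ideas}

We view a bijection as a transversal of the grid $V(H)\times V(W)$. We first cut this grid down to small subgrids by repeated random halving, a device used by Alon~\cite{alon} and by Loh and Sudakov~\cite{ls}. Any transversal of these random subgrids is spread, as in the random clustering method of Kelly, M\"uyesser and Pokrovskiy~\cite{kmp}. The theorem of Frankston, Kahn, Narayanan and Park~\cite{fknp} then takes care of $\Gnp$. No regularity lemma is involved, which is why $\Delta$ may grow.

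Most of the work goes into removing the fluctuations of order $\sqrt s$ in the degrees of a random overlap. We do not make the degrees equal. Instead we look for positive vertex weights $y$ such that the neighbours of each vertex $a$ have total weight at most $(s+O(1))y(a)$, which is the classical certificate for a small spectral radius. We exchange the images of random pairs of vertices, favouring vertices that violate this inequality, and adjust $y$ at the same time. The old error cancels, and the new error is roughly its square root.

The last round of exchanges has to be chosen with only constant error. We achieve this by spreading the error along a random walk and applying the solution of the Koml\'os conjecture by Guo, Fang and Lu~\cite{gfl}. Theorem~\ref{t:almost} has a separate proof, a randomised form of the local search behind Lov\'asz's partition theorem~\cite{lovasz}.

\subsection*{Paper structure}

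Section~\ref{s:prelim} collects definitions and tools. In Section~\ref{s:main} we state two lemmas and derive Theorems~\ref{t:main} and~\ref{t:overlap} from them. The first lemma is proved in Sections~\ref{s:round} and~\ref{s:switch}, and the second in Section~\ref{s:partition}. Section~\ref{s:almost} contains the proof of Theorem~\ref{t:almost}.

\section{Preliminaries}\label{s:prelim}

For a function $f$ and a set $T$ we write $f(T)=\sum_{a\in T}f(a)$. Outside Section~\ref{s:almost}, implicit constants are absolute.

A \emph{grid} of \emph{side} $m$ is a product of two $m$-element sets. Its elements are \emph{cells}, and its rows and columns are \emph{lines}. A \emph{system} is a finite family of disjoint grids together with a graph $K$ on their cells. We write $N(a)$ for the neighbourhood of $a$ in $K$. A \emph{transversal} is a set containing exactly one cell of each line.

The \emph{system of $H$ and $W$} has the single grid $V(H)\times V(W)$, where $(u,x)$ and $(v,z)$ are adjacent if $uv\in E(H)$ and $xz\in E(W)$. Its transversals $S$ are the bijections, and $K[S]$ is the overlap up to isolated vertices. Each cell has at most $\Delta(H)\Delta(W)$ neighbours, and at most $\max\{\Delta(H),\Delta(W)\}$ in any one line.

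\begin{definition}
An \emph{$s$-system} is a system for which there is an integer $M\in[s^3,s^5]$ such that all sides are $M$ or $M+1$ and $K$ is regular of degree $D=sM$. It is \emph{thin} if every cell has at most $s^{-1.4}M$ neighbours in each line.
\end{definition}

\subsection{Probabilistic bounds}

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $s^{-\omega(1)}$ as $s\to\infty$. By the Lov\'asz Local Lemma, any finite family of events that hold w.o.p.\ can be made to hold simultaneously for large $s$, provided that each is mutually independent of all but $s^{O(1)}$ others.

Let $\sigma_1,\sigma_2,\dots$ be finitely many independent uniformly random permutations. A \emph{term} is a non-negative number multiplied by the indicator of at most three conditions of the form $\sigma_i(j)=k$. Given a sum of terms and an outcome, the \emph{load} of the position $(i,j)$ is the total value of the terms that have a condition on $\sigma_i(j)$. The next lemma is a standard consequence of Talagrand's inequality.

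\begin{lemma}\label{l:conc}
Let $f\le s^{O(1)}$ be a sum of terms, let $\gamma\ge s^{-O(1)}$, and suppose that w.o.p.\ all loads are at most $\gamma$. Then w.o.p.
\[
|f-\E f|\le\big(\sqrt{\gamma\,\E f}+\gamma\big)\log^3s.
\]
\end{lemma}

\begin{proof}
For an outcome $\omega$ and an event $A$, let $d(\omega,A)$ be the maximum, over non-negative unit vectors $\lambda$ indexed by positions, of $\min_{\omega'\in A}\lambda(\{\text{positions where $\omega$ and $\omega'$ differ}\})$. Talagrand's inequality~\cite{talagrand}, extended to independent permutations by McDiarmid~\cite{mcd}, states that $\PP[A]\,\PP[d(\cdot,A)\ge t]\le e^{-t^2/16}$.

Suppose that all loads at $\omega$ are at most $\gamma$. Their squares then sum to at most $3\gamma f(\omega)$. Also, $f(\omega)-f(\omega')$ is at most the total load at $\omega$ of the positions where $\omega'$ differs. So if $f(\omega)\ge u'>u\ge0$, then $d(\omega,\{f\le u\})\ge(u'-u)/\sqrt{3\gamma u'}$. Taking either $u$ or $u'$ to be a median $\mu$ of $f$, we get that w.o.p.\ $|f-\mu|=O((\sqrt{\gamma\mu}+\gamma)\log^2s)$. As $f\le s^{O(1)}$, the same bound holds for $|\E f-\mu|$. Finally, $\mu\le2\E f$.
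\end{proof}

Independent coins of rational bias are covered by this lemma, since each can be read off the first value of a separate permutation. We also need the following consequence of hypercontractivity.

\begin{lemma}[\cite{od}, Theorem 9.23]\label{l:bonami}
If $f$ is a polynomial of degree at most $2$ in independent uniform signs and $t\ge2e$, then $\PP[|f|>t\sqrt{\E f^2}]\le e^{-t/e}$.
\end{lemma}

\subsection{Other auxiliary lemmas}

\begin{lemma}\label{l:komlos}
For any finitely many vectors $v_i$ with $\|v_i\|_2\le1$ and any $x_i\in[0,1]$, there are $x_i'\in\{0,1\}$ with $\|\sum_i(x_i'-x_i)v_i\|_\infty\le36$.
\end{lemma}

\begin{proof}
By the theorem of Guo, Fang and Lu~\cite{gfl}, for which Karingula and Lovett~\cite{kl} gave an elementary proof, every subfamily of the $v_i$ has a signed sum of maximum norm at most $36$. Now argue as in~\cite{lsv}. If all $x_i$ are multiples of $2^{-j}$, such signs round them to multiples of $2^{-j+1}$ with error at most $36\cdot2^{-j}$. This proves the lemma for dyadic $x_i$, and the general case follows by taking limits.
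\end{proof}

The next lemma turns a random bijection into a threshold. The calculation follows~\cite{kmp}.

\begin{lemma}\label{l:spread}
Let $\Delta(H)\le\Delta$, $L\ge1$ and $d\ge2$. Let $\phi$ be a random partial injection from $V(H)$ to $V(W)$ which, for every $k$, contains any $k$ given cells with probability at most $(L/n)^k$. Suppose that its overlap always has maximum average degree at most $d-1$. If $p\ge C_0(\Delta L^2/n)^{2/d}\log n$, where $C_0$ is an absolute constant, then w.h.p.\ $\Gnp$ contains the overlap of some outcome of $\phi$.
\end{lemma}

\begin{proof}
Let $q=(\Delta L^2/n)^{2/d}$. We may assume that $q\le1$. By~\cite{fknp}, in the form stated in~\cite{psss}, it is enough to show that every edge set $E$ lies in the overlap with probability at most $q^{|E|}$.

Let $E$ span $v$ vertices and $c$ components, so that $c\le v-c$. It has at most $n^c\Delta^{v-c}$ embeddings into $H$. The probability in question is therefore at most $n^c\Delta^{v-c}(L/n)^v\le(\Delta L^2/n)^{v-c}$. If it is non-zero, then a component of $E$ with $u$ vertices has at most $\frac u2\min\{d-1,u-1\}\le\frac d2(u-1)$ edges, so $v-c\ge2|E|/d$.
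\end{proof}

\section{Proof of the main theorem}\label{s:main}

We use two lemmas. In both, $s$ is an integer that is at least a large absolute constant $s_0$.

\begin{lemma}\label{l:transversal}
Every $s$-system has a transversal $S$ with $\Delta(K[S])\le s+s^{0.51}$. Every thin $s$-system has a transversal $S$ with $\mad(K[S])\le s+O(1)$.
\end{lemma}

\begin{lemma}\label{l:partition}
Let $H$ and $W$ be graphs on $n\ge s^4$ vertices with $\Delta(H)\Delta(W)\le sn$, and let $\kappa=\max\{\Delta(H),\Delta(W)\}/n$. There are an integer $M\in[s^4,2s^4)$ and random partitions $V(H)=\bigcup X_i$ and $V(W)=\bigcup Y_i$, with $|X_i|=|Y_i|\in\{M,M+1\}$, such that the system induced on the grids $X_i\times Y_i$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every cell has at most $(s+1)M$ neighbours.
\item Every cell has at most $(\kappa+O(s^{-1.6}))M$ neighbours in each line.
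\item If $s\le\log n$, then any $k$ cells in distinct rows and columns of $V(H)\times V(W)$ all belong to the system with probability at most $(n^{-1}\log^{21}n)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{t:overlap} and~\ref{t:main}]
Consider first graphs $H$ and $W$ as in Lemma~\ref{l:partition}, and any system it produces. Take two copies of the system, join every cell of degree less than $(s+1)M$ to its copy, and repeat until the graph is regular of that degree. The result is an $(s+1)$-system. A new edge always leads to a line in which the cell had no neighbour, so the system is thin if $\kappa\le s^{-2}$. Apply Lemma~\ref{l:transversal} and restrict the transversal to the original copy. We obtain a bijection $\phi$, contained in the grids $X_i\times Y_i$, whose overlap $F$ satisfies
\begin{equation}\label{e:both}
\mad(F)\le s+s^{0.51}+2,\qquad\text{and}\qquad\mad(F)\le s+O(1)\ \text{ if }\kappa\le s^{-2}.
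\end{equation}

For Theorem~\ref{t:overlap}, suppose first that $s\le s_0$. If $n<s_0^4$, any bijection will do, and otherwise we use the first bound in~\eqref{e:both} with $s_0$ in place of $s$. Now let $s>s_0$. If $n<s^4$, then $\Delta(H)\Delta(W)\le n^2/s^4<n$ and the previous case applies. Otherwise we use the second bound.

For Theorem~\ref{t:main}, let $W$ be the complement of $G$, so that $\Delta(W)\le sn/\Delta$. We may assume that $s\le\log n$ and $\Delta\le n/s^2$, since otherwise $p=1$. If $\Delta\ge s^3$, then $\kappa\le s^{-2}$. Construct $\phi$ as above, using $s_0$ in place of $s$ if $s<s_0$. By (iii) and~\eqref{e:both}, Lemma~\ref{l:spread} applies with $L=\log^{21}n$ and $d=s+O(1)$ if $\Delta\ge s^3$, and with $d=s+s^{0.51}+O(1)$ in general. Thus w.h.p.\ $\Gnp$ contains the overlap of some bijection, and this bijection embeds $H$ into $G^p$.
\end{proof}

\section{The main discrepancy ingredient}\label{s:round}

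The following lemma rounds a fractional solution so that the error on a vertex set $T$ is paid for by the edges leaving $T$, apart from a constant per vertex. Let $\partial(T)$ be the number of such edges.

\begin{lemma}\label{l:round}
Let $s$ be large, and let $F$ be a graph on $V$ with all degrees in $[s/2,2s]$. Let finitely many vectors $v_i\in\RR^V$ satisfy $\|v_i\|_1\le16s$ for all $i$ and $\sum_i|v_i(a)|\le s^{1/3}$ for all $a\in V$. For any $x_i\in[0,1]$ there are $x_i'\in\{0,1\}$ such that $\delta=\sum_i(x_i'-x_i)v_i$ satisfies
\[
\delta(T)\le\tfrac14\partial(T)+O(|T|)\qquad\text{for all }T\subseteq V.
\]
\end{lemma}

\begin{proof}
Let $k=\lceil\sqrt s\,\rceil$ and $t=s^{1/3}$. Selecting vertices independently with probability $k/s$ and using the Chernoff bound and the Local Lemma, we find $Z\subseteq V$ such that every vertex has between $k/4$ and $4k$ neighbours in $Z$.

Let $P$ be the transition matrix of the simple random walk on $F$, let $J$ be that of a step to a uniformly random neighbour in $Z$, and let $Q=\frac1k\sum_{j=0}^{k-1}P^j$. The entries of $P$ are at most $2/s$ and those of $J$ are at most $4/k$. The column sums of $J$ are at most $8s/k$. By reversibility, those of each $P^j$ are at most $4$. We treat $\delta$ as a row vector.

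\smallskip
\textbf{Step 1. Moving the error along edges.}
If $B$ is a stochastic matrix supported on the edges of $F$, then every row vector $\mu$ satisfies
\[
\mu(T)-(\mu B)(T)=\sum_{u\in T,\,v\notin T}\big(\mu(u)B(u,v)-\mu(v)B(v,u)\big)\le2\|\mu\|_\infty\max_{u,v}B(u,v)\,\partial(T).
\]
For any choice of the $x_i'$ we have $\|\delta\|_\infty\le t$, hence $\|\delta P^j\|_\infty\le4t$ and $\|\delta Q^2J\|_\infty\le32ts/k$. Since $Q^2$ is an average of powers $P^j$ with $j<2k$, we get
\[
\delta(T)-(\delta Q^2JP)(T)\le\Big(\frac{32kt}s+\frac{32t}k+\frac{128t}k\Big)\partial(T)\le\tfrac14\partial(T).
\]
The vector $\delta Q^2J$ is supported on $Z$, so $\|\delta Q^2JP\|_\infty\le\frac{8k}s\|\delta Q^2J\|_\infty$. It therefore suffices to arrange that
\begin{equation}\label{e:goal}
\Big\|\frac ks\,\delta Q^2J\Big\|_\infty=O(1).
\end{equation}

\smallskip
\textbf{Step 2. Clustering.}
Let $\xi_u\in\RR^Z$ be the row of $kQJ$ indexed by $u$, and let $\|\cdot\|$ be the Euclidean norm. The entries of $\xi_u$ lie in $[0,4]$ and sum to $k$, so $g(u)=\|\xi_u\|^2\le4k$. Moreover, $\sum_u\xi_u(z)\le32s$ for each $z$. Define $\sigma(u)\ge0$ by
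\[
\sigma(u)^2=\sum_vP(u,v)\|\xi_v-\xi_u\|^2=(Pg)(u)-g(u)-2\Big\langle\xi_u,\sum_vP(u,v)\xi_v-\xi_u\Big\rangle.
\]
The second vector in the inner product is a row of $P^kJ-J$, so the inner product is at least $-4$. Thus $\sigma^2\le Pg-g+8$, and
\[
Q(\sigma^2)\le\frac1k(P^kg-g)+8\le12.
\]
In particular, $Q\sigma\le4$ everywhere.

By Markov's inequality, the set $B_u$ of neighbours $v$ of $u$ with $\|\xi_v-\xi_u\|\le2\sigma(u)$ has size at least $s/4$. Go through the vertices in order of increasing $\sigma$, and put $u$ into a set $U$ if $B_u$ is disjoint from $B_c$ for all $c$ already in $U$. Then every $u$ has some $c(u)\in U$ with $\sigma(c(u))\le\sigma(u)$ and $B_{c(u)}\cap B_u\neq\varnothing$. For $c\in U$, let $\bar\xi_c$ be the average of $\xi_v$ over $v\in B_c$. The triangle inequality and the disjointness of the sets $B_c$ give
\begin{equation}\label{e:cluster}
\|\xi_u-\bar\xi_{c(u)}\|\le6\sigma(u)\qquad\text{and}\qquad\sum_{c\in U}\bar\xi_c(z)\le128\quad\text{for all }z\in Z.
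\end{equation}

\smallskip
\textbf{Step 3. Rounding.}
Define linear maps $\alpha\colon\RR^V\to\RR^U$ and $\beta\colon\RR^V\to\RR^Z$ by
\[
\alpha(\mu)_c=\frac1s\sum_{u\colon c(u)=c}(\mu Q)(u),\qquad\beta(\mu)=\frac1s\sum_u(\mu Q)(u)\big(\xi_u-\bar\xi_{c(u)}\big).
\]
Then $\|\alpha(\mu)\|\le\|\mu\|_1/s$. By~\eqref{e:cluster} and $Q\sigma\le4$, also $\|\beta(\mu)\|\le24\|\mu\|_1/s$. So the vectors $(\alpha(v_i),\beta(v_i))$ have Euclidean norm at most $400$. Lemma~\ref{l:komlos} provides $x_i'$ for which all entries of $\alpha(\delta)$ and $\beta(\delta)$ are $O(1)$. Since
\[
\frac ks\,\delta Q^2J=\frac1s\sum_u(\delta Q)(u)\,\xi_u=\sum_{c\in U}\alpha(\delta)_c\,\bar\xi_c+\beta(\delta),
\]
the second bound in~\eqref{e:cluster} yields~\eqref{e:goal}.
\end{proof}

\section{From a random transversal to a sparse one}\label{s:switch}

In this section we prove Lemma~\ref{l:transversal}. Fix an $s$-system. For a function $f$ on the cells, let $Pf(a)=\frac1D\sum_{c\in N(a)}f(c)$. For a transversal $S$, let $\langle w,f\rangle_S=\sum_{b\in S}w(b)f(b)$.

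We have to keep track of certain averages over lines. For each cell $a$ define
\[
w^a(b)=\frac{|N(a)\cap\mathrm{row}(b)|+|N(a)\cap\mathrm{column}(b)|}D.
\]
If $c'$ and $c''$ denote the cells of $S$ in the row and in the column of $c$, then
\begin{equation}\label{e:wa}
\langle w^a,f\rangle_S=\frac1D\sum_{c\in N(a)}\big(f(c')+f(c'')\big).
\end{equation}
Let $\cW$ consist of all the $w^a$ and, for each grid, its indicator function divided by its side. For $w\in\cW$, the number $\langle w,1\rangle_S$ does not depend on $S$ and is at most $2$. Averaging over $S$ shows that $\sum_cw(c)\le2(M+1)$. In a thin system we also have $0\le w\le2s^{-2.4}$.

All random choices below are independent between grids. Call two cells close if they are adjacent or lie in the same grid; each cell is close to $s^{O(1)}$ others. Every event we consider is attached to a cell or a grid, and depends only on the grids within a bounded number of such steps. Hence events that hold w.o.p.\ can be made to hold simultaneously, and we use this without further comment.

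\subsection{The initial transversal}

\begin{lemma}\label{l:start}
There is a transversal $S$ such that $h(a)=|N(a)\cap S|-s$ satisfies $|h|\le s^{0.51}$ on all cells. If the system is thin, we can also ensure that
\[
\langle w,B(h^k)\rangle_S=O(s^{k-1})\qquad\text{for all }w\in\cW,\ B\in\{I,P\},\ k\in\{1,2\}.
\]
\end{lemma}

\begin{proof}
Choose $S$ uniformly at random and let $d(a)=|N(a)\cap S|$. Then $\E d(a)=s+O(s/M)$, and Lemma~\ref{l:conc} with $\gamma=1$ shows that w.o.p.\ $|h(a)|\le s^{0.51}$.

Two distinct cells both lie in $S$ with probability at most $\frac1{M(M-1)}$, which gives $\E h(c)^2=O(s)$. Conditioning on $b\in S$ can be realised by one transposition, and this changes $h(c)$ by at most $2$. So $\E[h(c)^k\mid b\in S]=O(s^{k-1})$ for all $b$ and $c$, and therefore $\E\langle w,B(h^k)\rangle_S=O(s^{k-1})$.

For concentration, put $f_k=\langle w,B(d^k)\rangle_S$. The number $f_0$ is constant, and the quantities of interest are $f_1-sf_0$ and $f_2-2sf_1+s^2f_0$. For $k\in\{1,2\}$, the variable $f_k$ is the sum of the terms $w(b)B(b,c)\one[b,e_1,\dots,e_k\in S]$ over all $b$, $c$ and $e_1,\dots,e_k\in N(c)$. W.o.p.\ $d\le2s$ on all cells within distance $3$ of the support of $w$. In that case the terms involving a given cell $e\in S$ have total value at most
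\[
w(e)(2s)^k+k(2s)^{k-1}\max w\sum_{c\in N(e)}\sum_{b\in S}B(b,c)=O(s^{k-2.4}),
\]
because the double sum equals $d(e)$ or $Pd(e)$. As $\E f_k=O(s^k)$, Lemma~\ref{l:conc} shows that w.o.p.\ $|f_k-\E f_k|=O(s^{k-1.2}\log^3s)=o(s^{k-1})$.
\end{proof}

This proves the first part of Lemma~\ref{l:transversal}. From now on the system is thin.

\subsection{Cancelling the error}

\begin{definition}
A triple $(S,y,r)$, consisting of a transversal and two real functions on the cells, is \emph{$R$-good} if the following hold for all cells $a$ and all $w\in\cW$.
\begin{enumerate}[label=(\alph*)]
\item $|N(a)\cap S|=s+O(s^{0.51})$ and $y(a)=1+O(s^{-0.49})$.
\item $y(N(a)\cap S)\le s\,y(a)+r(a)+O(1)$.
\item $|r(a)|\le R$ and $\langle w,r\rangle_S=O(1)$.
\end{enumerate}
\end{definition}

The \emph{initial triple} $(S,1,h)$ from Lemma~\ref{l:start} is $s^{0.51}$-good. We will modify it only three times, so the implicit constants remain absolute.

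Let $(S,y,r)$ be either the initial triple, with $R=s^{0.51}$, or an $R$-good triple with $1\le R\le s^{0.26}$. Put
\[
\eta=\frac{2R}s,\qquad y'=y+\frac rs,\qquad\psi=s(y'-1).
\]
Note that $\psi=O(s^{0.51})$. In each grid, split the cells of $S$ into pairs uniformly at random, leaving one cell out if the side is odd. For a pair $\pi=\{b_1,b_2\}$, let $\pi^*$ consist of the other two corners of the rectangle it spans. Replacing any collection of the pairs $\pi$ by the corresponding $\pi^*$ gives a transversal. Set
\[
q_\pi=\eta+(1-\eta)\,\frac{r(b_1)+r(b_2)}s\in[0,2\eta].
\]
Declare each pair \emph{live} independently with probability $\theta_\pi\ge q_\pi$, to be specified later. Let $X_\pi=q_\pi/\theta_\pi$ if $\pi$ is live and $X_\pi=0$ otherwise. (We tacitly round the powers of $s$, so that all these probabilities are rational.) Finally, let
\[
\zeta=\one_S+\sum_\pi X_\pi(\one_{\pi^*}-\one_\pi)\qquad\text{and}\qquad L(a)=\sum_{c\in N(a)}\zeta(c)\,y'(c).
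\]

\begin{claim}\label{c:mean}
We have $\E L\le s\,y'+g+O(1)$, where $g=\eta(Ph-h)+P(h^2)/s$ for the initial triple and $g=0$ otherwise. In both cases $|g|\le5s^{0.02}$, and $\langle w,g\rangle_S=O(1)$ for all $w\in\cW$.
\end{claim}

\begin{proof}
The last sentence follows from Lemma~\ref{l:start}. By (c), the average of $r$ over the cells of $S$ in any grid is $O(1)$. So for $b\in S$ we have $\E\zeta(b)=(1-\eta)(1-r(b)/s)+O(1/s)$, and hence
\[
\E\zeta(b)\,y'(b)=(1-\eta)\Big(y(b)-\frac{r(b)\psi(b)}{s^2}\Big)+O(1/s).
\]
A cell $c\notin S$ lies in some $\pi^*$ exactly when $\{c',c''\}$ is one of the pairs, which has probability $1/M+O(M^{-2})$. Thus
\[
\E\zeta(c)\,y'(c)=\frac1M\Big(\eta+(1-\eta)\frac{r(c')+r(c'')}s\Big)\Big(1+\frac{\psi(c)}s\Big)+O(M^{-2}).
\]
Sum the first formula over $N(a)\cap S$ and the second over all of $N(a)$. The surplus terms with $c\in S$ contribute $O(s/M)$. By~\eqref{e:wa} and (c),
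\begin{align*}
\E L(a)={}&(1-\eta)\,y(N(a)\cap S)+\eta s+O(1)\\
&+\eta P\psi(a)-\frac{1-\eta}{s^2}\sum_{b\in N(a)\cap S}r(b)\psi(b)+\frac{1-\eta}{sD}\sum_{c\in N(a)}\big(r(c')+r(c'')\big)\psi(c).
\end{align*}
By (b), the first line is at most $s\,y'(a)-\eta\psi(a)+O(1)$. If $R\le s^{0.26}$, then $\eta\psi(a)$ and all terms in the second line are $O(Rs^{-0.49})=o(1)$, and we are done.

For the initial triple we have $r=\psi=h$. The middle term of the second line is then non-positive. By the inequality $2|uv|\le u^2+v^2$ and~\eqref{e:wa}, the last term is at most
\[
\frac{\langle w^a,h^2\rangle_S}{2s}+\frac{P(h^2)(a)}s=\frac{P(h^2)(a)}s+O(1).\qedhere
\]
\end{proof}

Next we bound the fluctuations. Let $u$ be a function on the cells with $0\le u\le U$ and $u(S)+\frac1M\sum_cu(c)\le V$, and let $\lambda$ be an upper bound on the $X_\pi$. In our applications $U$, $V$ and $\lambda$ lie between fixed powers of $s$. Consider the two sums $\sum_\pi X_\pi u(\pi)$ and $\sum_\pi X_\pi u(\pi^*)$. Generate the pairs from consecutive values of random permutations, and use one coin for each possible pair. Each sum is then a sum of terms with loads at most $2\lambda U$. By Lemma~\ref{l:conc},
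\begin{equation}\label{e:fluct}
\begin{gathered}
\text{each sum has mean }O(\eta V)\text{ and w.o.p.\ differs from its mean}\\
\text{by }O\big((\sqrt{\lambda U\eta V}+\lambda U)\log^3s\big).
\end{gathered}
\end{equation}

\begin{claim}\label{c:twice}
There is an $s^{0.14}$-good triple.
\end{claim}

\begin{proof}
Take $\theta_\pi=q_\pi$. Then $\lambda=1$, and $\zeta$ is the indicator function of a transversal $S'$. Let $r'=L-\E L+g$. We apply~\eqref{e:fluct} four times, and find an outcome in which the following hold for all $a$ and $w$.
\begin{itemize}
\item With $u=\one_{N(a)}$ we get $|N(a)\cap(S\triangle S')|=O(R)$.
\item With $u=y'\one_{N(a)}$ we get $|L(a)-\E L(a)|=O(\sqrt R\log^3s)$.
\item With $u=w$, where $U=2s^{-2.4}$ and $V=O(1)$, we get $w(S\triangle S')=O(\eta)$.
\item With $u(c)=y'(c)\,w(N(c)\cap S)$, where $U=O(s^{-1.4})$ and $V=O(s)$, we get $\langle w,L-\E L\rangle_S=o(1)$.
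\end{itemize}
The triple $(S',y',r')$ satisfies (a) by the first item and (b) by Claim~\ref{c:mean}. By the second item, $|r'|\le s^{0.26}$ if we started from the initial triple, and $|r'|\le s^{0.14}$ if we started with $R=s^{0.26}$. By the last two items,
\[
\langle w,r'\rangle_{S'}=\langle w,r'\rangle_S+O(\eta s^{0.26})=O(1).
\]
So two applications of this step prove the claim.
\end{proof}

\subsection{The last round}

\begin{proof}[Proof of Lemma~\ref{l:transversal}]
It remains to treat thin systems. Apply the construction to an $s^{0.14}$-good triple, now with $\theta_\pi=s^{-0.7}$. Then $\eta=2s^{-0.86}$ and we may take $\lambda=4s^{-0.16}$. By~\eqref{e:fluct} with $u=y'\one_{N(a)}$, w.o.p.\ $|L(a)-\E L(a)|=O(s^{-0.01}\log^3s)$.

Call a cell \emph{live} if it lies in $\pi\cup\pi^*$ for a live pair $\pi$. The number of live neighbours of a cell has mean $O(s^{0.3})$, and by Lemma~\ref{l:conc} it is $O(s^{0.3})$ w.o.p. Fix an outcome in which both estimates hold for all cells. By Claim~\ref{c:mean}, $L\le s\,y'+O(1)$ everywhere.

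Let $F$ be the subgraph of $K$ induced by the cells of $S$ that are not live. Every cell has between $s/2$ and $2s$ neighbours in $V(F)$. For a live pair $\pi$ and any cell $a$, put
\[
v_\pi(a)=y'(N(a)\cap\pi^*)-y'(N(a)\cap\pi).
\]
Then $\sum_\pi|v_\pi(a)|\le s^{1/3}$, and the restriction of $v_\pi$ to $V(F)$ has $\ell_1$-norm at most $16s$. Apply Lemma~\ref{l:round} to these restrictions and the numbers $X_\pi$. We obtain $X_\pi'\in\{0,1\}$, and we define $\delta=\sum_\pi(X_\pi'-X_\pi)v_\pi$ on all cells.

Let $S^*$ arise from $S$ by replacing $\pi$ by $\pi^*$ whenever $X_\pi'=1$. Then $y'(N(a)\cap S^*)=L(a)+\delta(a)$. As $|\delta|\le s^{1/3}$ and $y'=1+O(s^{-0.49})$, it follows that
\[
\sum_{b\in N(a)\cap S^*}\frac{y'(b)}{y'(a)}\le s+\delta(a)+O(1).
\]
Let $T\subseteq S^*$, and let $\partial$ be the number of edges between $T$ and $S^*\setminus T$. Sum the last inequality over $a\in T$. An edge $ab$ inside $T$ contributes $\frac{y'(b)}{y'(a)}+\frac{y'(a)}{y'(b)}\ge2$, and an edge leaving $T$ contributes at least $\frac12$. Therefore
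\begin{equation}\label{e:final}
2e(T)+\tfrac12\partial\le(s+O(1))|T|+\delta(T).
\end{equation}

Write $T_0=T\cap V(F)$ and $T_1=T\setminus T_0$. Lemma~\ref{l:round} gives $\delta(T_0)\le\frac14\partial+O(|T|)$. The cells of $T_1$ are live, so counting the edges between $T_1$ and $V(F)$ gives $\frac s2|T_1|\le s^{1/3}|T_0|+\partial$. Hence $\delta(T_1)\le s^{1/3}|T_1|\le|T|+\frac14\partial$. Substituting both bounds in~\eqref{e:final}, we conclude that $2e(T)\le(s+O(1))|T|$.
\end{proof}

\section{The almost spanning case}\label{s:almost}

\begin{proof}[Proof of Theorem~\ref{t:almost}]
We prove the theorem with $4\eps$ in place of $\eps$, where $\eps<\frac14$. Implicit constants now depend on $s$ and $\eps$. We may assume that $\Delta\le n/C$, as otherwise $p=1$. Let $W$ be the complement of $G$ and consider the system of $H$ and $W$. Every cell has at most $sn$ neighbours, none of them in its own row or column. It has at most $\kappa n$ neighbours in any line, where $\kappa=s/C$.

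\smallskip
\textbf{Step 1. The process.}
Let $\rho=\eps^4/(16s)$, and fix an integer $\tau>8s/(\rho\eps^4)$. We construct random sets $S_0=\varnothing,S_1,\dots,S_\tau$, each with at most one cell per line. Write $\mu=(1-\eps)/n$ and $m_t(a)=\PP[a\in S_t]$. Call a cell of $S_t$ \emph{overloaded} if it has at least $s$ neighbours in $S_t$.

In round $t$, every cell $a$ \emph{proposes} independently with probability $\rho(\mu-m_t(a))$. A proposal is accepted if $a\notin S_t$ and the following three events occur.
\begin{enumerate}[label=$(A_{\arabic*})$]
\item No other cell in the row of $a$ lies in $S_t$ or proposes in this round.
\item The same holds for the column of $a$.
\item $|N(a)\cap S_t|\le s-1$.
\end{enumerate}
To obtain $S_{t+1}$, add the set $I$ of accepted cells, and remove a set $J$ that contains each overloaded cell independently with probability $\rho$.

By induction, $m_{t+1}\le m_t+\rho(\mu-m_t)\le\mu$. So $A_1$ and $A_2$ have probability at least $\eps$ by the union bound, and $A_3$ has probability at least $\eps$ by Markov's inequality. Call a cell \emph{active} if it ever proposes. Cells are active independently, each with probability at most $\tau/n$.

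\smallskip
\textbf{Step 2. A proposal is accepted with probability at least $\eps^3/2$.}
Fix $a$ and $t$. Suppressing the earlier proposals of $a$ changes all probabilities by at most $\tau/n$, so we delete $a$ from the process. Let $K^+$ be the graph in which two cells are joined if they share a row, share a column, or are adjacent in $K$. Its edges thus come in three types. Let $N_1,N_2,N_3$ be the three corresponding neighbourhoods of $a$.

The event $A_i$ is determined by the following exploration. Inspect the random choices of all cells in $N_i$, then those of all $K^+$-neighbours of the active cells found, and so on, for $\tau+1$ generations. Run the three explorations on three independent copies of the random choices. Then form a single copy, in which each cell takes its choices from the first exploration that inspects it, and from the third copy if none does. This copy has the correct distribution.

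Each $A_i$ has the same outcome in the single copy as in the $i$-th one, unless some cell is inspected by two explorations and is active in one of them. In that case $K^+$ contains a path $b_1\dots b_\ell$ from some $N_i$ to another $N_j$, with $\ell\le2\tau+2$, all of whose cells are active in some copy. Together with $a$, this path forms a cycle on which the edge type changes at $a$, and hence also at some $b_k$.

To count such cycles, choose their cells starting from $a$ in both directions, leaving $b_k$ to the end. There are at most $(s+2)n$ choices for each earlier cell. There are $O(\kappa n)$ choices for $b_k$, since it lies in two neighbourhoods of different types. So a path as above exists with probability $O\big(\sum_\ell\kappa n^\ell(3\tau/n)^\ell\big)=O(\kappa)$. The proposal is therefore accepted with probability at least $\eps^3-O(\kappa+1/n)$, which exceeds $\eps^3/2$ for large $C$ and $n$.

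\smallskip
\textbf{Step 3. The potential.}
Let $\Phi_t=(s-\frac12)|S_t|-e(S_t)$, and let $S_t^\circ$ be the set of cells of $S_t$ that are not overloaded. Cells of $I$ have at most $s-1$ neighbours in $S_t$, and cells of $J$ have at least $s$. Hence
\[
\Phi_{t+1}-\Phi_t\ge\tfrac12(|I|+|J|)-e(I)-e(J).
\]
We have $\E e(I)\le\rho^2sn$. If $\E\Phi_t\ge0$, then also $\E e(J)\le\rho^2\,\E e(S_t)\le\rho^2sn$. Furthermore, $\E|J|=\rho\,\E|S_t\setminus S_t^\circ|$, and Step~2 gives $\E|I|\ge\frac12\rho\eps^3((1-\eps)n-\E|S_t|)$. So if $\E\Phi_t\ge0$ and $\E|S_t^\circ|<(1-2\eps)n$, then
\[
\E\Phi_{t+1}-\E\Phi_t\ge\tfrac14\rho\eps^4n-2\rho^2sn=\tfrac18\rho\eps^4n.
\]
Since $\Phi_0=0$ and $\Phi_\tau\le sn$, some $t<\tau$ satisfies $\E|S_t^\circ|\ge(1-2\eps)n$.

With probability at least $\frac12$ we then have $|S_t^\circ|\ge(1-4\eps)n$. Conditioned on this event, $S_t^\circ$ is a partial injection whose overlap has maximum degree at most $s-1$. It consists of active cells, so it contains any $k$ given cells with probability at most $(2\tau/n)^k$. Lemma~\ref{l:spread} with $d=s$ and $L=2\tau$ completes the proof.
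\end{proof}

\section{The partitioning lemma}\label{s:partition}

\begin{proof}[Proof of Lemma~\ref{l:partition}]
Starting from $V(H)\times V(W)$, we repeatedly halve all grids. After $j$ steps every side is $\lfloor m\rfloor$ or $\lceil m\rceil$, where $m=n/2^j$. We stop as soon as $m<2s^4$, and put $M=\lfloor m\rfloor$.

To halve a grid, pair up its rows uniformly at random, leaving one out if the side is odd, and do the same for its columns. Give the two members of each pair opposite signs at random, and give the unpaired row and column the sign $+$. Keep the cells whose row and column have the same sign. They form two grids of the required sides.

Suppose that, before a step, every cell has at most $s'm$ neighbours and at most $\kappa'm$ neighbours in any line, where $s'\le2s$ and $\kappa'\le2$. Let $X$ be a neighbourhood, or the intersection of a neighbourhood with a line, and let $t=m^{0.1}$. Given the pairings, the number of cells of $X$ that are kept is $\frac12(|X|+\nu)+f$. Here $\nu$ counts the cells of $X$ whose row and column are both unpaired, and $f$ is a polynomial of degree at most $2$ in the signs. Each remaining cell contributes $\pm\frac12$ times a non-constant monomial to $f$, and each monomial comes from at most four cells. So $\E f^2\le|X|$.

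The variable $\nu$ is a sum of independent indicators with mean at most $|X|/(m-1)^2\le1$, so $\PP[\nu\ge t]\le1/\lceil t\rceil!$. By Lemma~\ref{l:bonami}, with probability at least $1-2e^{-t/e}$,
\begin{equation}\label{e:halve}
\text{at most }\tfrac12|X|+2t\sqrt{|X|}\text{ cells of $X$ are kept.}
\end{equation}
Each $X$ meets at most $2sm$ grids, and each cell lies in at most $6sm$ of the sets $X$. Each of these events is therefore independent of all but $m^{O(1)}$ others, and by the Local Lemma some outcome satisfies~\eqref{e:halve} for all $X$.

Such a step increases $s'$ by $O(\sqrt s\,m^{-0.4})$ and $\kappa'$ by $O(m^{-0.4})$. These increments form geometric series, with sums $O(s^{-1.1})$ and $O(s^{-1.6})$. Starting from $s'=s$ and $\kappa'=\kappa$, we thus maintain $s'\le2s$ and $\kappa'\le2$ throughout, and we obtain (i) and (ii).

For (iii), let $s\le\log n$. Perform all steps with $m\ge2\log^{20}n$ at random, and use the Local Lemma only afterwards. In these first steps $t\ge\log^2n$, so by the union bound~\eqref{e:halve} holds for all $X$ in all of them with probability at least $\frac12$. We condition on this event.

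Before conditioning, the grids produced by the first steps have sides at most $\ell=2\log^{20}n+1$, and their distribution is invariant under permutations of $V(W)$. Hence $k\ge1$ cells in distinct rows and columns all survive with probability at most
\[
\frac{\ell^k}{n(n-1)\cdots(n-k+1)}\le\Big(\frac{e\ell}n\Big)^k.
\]
Conditioning at most doubles this probability, and later steps only remove cells. As $n\ge s^4$ is large, (iii) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alon} N.~Alon, \emph{The strong chromatic number of a graph}, Random Structures Algorithms 3 (1992).

\bibitem{adrrs} S.~Antoniuk, A.~Dudek, C.~Reiher, A.~Ruci\'nski and M.~Schacht, \emph{High powers of Hamiltonian cycles in randomly augmented graphs}, J. Graph Theory 98 (2021).

\bibitem{akr} S.~Antoniuk, N.~Kam\v{c}ev and C.~Reiher, \emph{Clique factors in randomly perturbed graphs: the transition points}, arXiv:2410.11003.

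\bibitem{akrt} S.~Antoniuk, N.~Kam\v{c}ev, C.~Reiher and T.~P.~Tukara, \emph{The complete picture for clique factors in randomly perturbed graphs}, arXiv:2603.22081.

\bibitem{btw} J.~Balogh, A.~Treglown and A.~Z.~Wagner, \emph{Tilings in randomly perturbed dense graphs}, Combin. Probab. Comput. 28 (2019).

\bibitem{bfm} T.~Bohman, A.~Frieze and R.~Martin, \emph{How many random edges make a dense graph Hamiltonian?}, Random Structures Algorithms 22 (2003).

\bibitem{be} B.~Bollob\'as and S.~E.~Eldridge, \emph{Packings of graphs and applications to computational complexity}, J. Combin. Theory Ser. B 25 (1978).

\bibitem{bmpp} J.~B\"ottcher, R.~Montgomery, O.~Parczyk and Y.~Person, \emph{Embedding spanning bounded degree graphs in randomly perturbed graphs}, Mathematika 66 (2020).

\bibitem{bpss} J.~B\"ottcher, O.~Parczyk, A.~Sgueglia and J.~Skokan, \emph{Triangles in randomly perturbed graphs}, Combin. Probab. Comput. 32 (2023).

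\bibitem{bpss2} J.~B\"ottcher, O.~Parczyk, A.~Sgueglia and J.~Skokan, \emph{The square of a Hamilton cycle in randomly perturbed graphs}, Random Structures Algorithms 65 (2024).

\bibitem{catlin} P.~A.~Catlin, \emph{Embedding subgraphs and coloring graphs under extremal degree conditions}, Ph.D. thesis, Ohio State University, 1976.

\bibitem{eaton} N.~Eaton, \emph{A near packing of two graphs}, J. Combin. Theory Ser. B 80 (2000).

\bibitem{fknp} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. 194 (2021).

\bibitem{gfl} S.~Guo, E.~X.~Fang and J.~Lu, \emph{Vector balancing via directional total variation}, arXiv:2609.11189.

\bibitem{hmt} J.~Han, P.~Morris and A.~Treglown, \emph{Tilings in randomly perturbed graphs: bridging the gap between Hajnal--Szemer\'edi and Johansson--Kahn--Vu}, Random Structures Algorithms 58 (2021).

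\bibitem{kkz} D.~Y.~Kang, J.~Kim and L.-M.~Zhang, \emph{Graph packing and fractional chromatic number}, arXiv:2612.33206.

\bibitem{kl} S.~R.~Karingula and S.~Lovett, \emph{An elementary proof of the Koml\'os conjecture}, arXiv:2609.20979.

\bibitem{kmp} T.~Kelly, A.~M\"uyesser and A.~Pokrovskiy, \emph{Optimal spread for spanning subgraphs of Dirac hypergraphs}, J. Combin. Theory Ser. B 169 (2024).

\bibitem{ly} J.~Lin and H.~Yang, \emph{Packing sufficiently large graphs with one bounded maximum degree}, arXiv:2612.05794.

\bibitem{ls} P.-S.~Loh and B.~Sudakov, \emph{Independent transversals in locally sparse graphs}, J. Combin. Theory Ser. B 97 (2007).

\bibitem{lovasz} L.~Lov\'asz, \emph{On decomposition of graphs}, Studia Sci. Math. Hungar. 1 (1966).

\bibitem{lsv} L.~Lov\'asz, J.~Spencer and K.~Vesztergombi, \emph{Discrepancy of set-systems and matrices}, European J. Combin. 7 (1986).

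\bibitem{mcd} C.~McDiarmid, \emph{Concentration for independent permutations}, Combin. Probab. Comput. 11 (2002).

\bibitem{od} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{psss} H.~T.~Pham, A.~Sah, M.~Sawhney and M.~Simkin, \emph{A toolkit for robust thresholds}, arXiv:2210.03064.

\bibitem{ss} N.~Sauer and J.~Spencer, \emph{Edge disjoint placement of graphs}, J. Combin. Theory Ser. B 25 (1978).

\bibitem{talagrand} M.~Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. 81 (1995).

\end{thebibliography}

\end{document}
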